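\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sim}{\mathcal{S}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\tp}{^{\mathsf{T}}}

\title{The Length of Proofs of Sequential Work}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how short a proof of sequential work can be in the random oracle model. For delay $N$ and $\lambda$ bits of security, the proofs of Cohen and Pietrzak have $O(\lambda^2\log N)$ bits, and to our knowledge neither shorter proofs nor a superlinear lower bound were known. We give both. Firstly, we show that every protocol with a fast verifier needs $\Omega(\lambda^2)$ bits from the prover. This bound is unconditional, and it allows interaction, private coins and adaptive verification. Secondly, we construct non-interactive proofs of $O(\lambda^2)$ bits for every polynomial delay $N\geq\lambda^9$. For such delays the optimal length is therefore $\Theta(\lambda^2)$.
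\end{abstract}

\section{Introduction}

A proof of sequential work convinces a verifier that time has passed. The prover receives a statement, evaluates a hash function about $N$ times in succession, and returns a proof that is quick to check. A cheating prover with a huge number of processors should be unable to produce such a proof in $\alpha N$ rounds of hashing, for a given constant $\alpha<1$. Mahmoody, Moran and Vadhan~\cite{MMV13} introduced these proofs for time-stamping and constructed them from depth-robust graphs. In a EUROCRYPT 2018 paper, Cohen and Pietrzak~\cite{CP18} gave a simpler construction, motivated by blockchains. For $\lambda$ bits of security it opens $\Theta(\lambda)$ paths in a tree of hash values, so its proofs have $\Theta(\lambda^2\log N)$ bits. Later work made such proofs reversible~\cite{AKK+19} and incremental~\cite{DLM19}, and established security against quantum attacks~\cite{BLZ21}, without reducing this length.

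The known impossibility results concern stronger notions. A random oracle yields neither time-lock puzzles~\cite{MMV11} nor verifiable delay functions~\cite{MSW20,GRY25}, and $\alpha$ cannot be extremely close to $1$~\cite{DGMV20,MSW20}. Quantitative bounds are known for other primitives. The closest one is by Haitner, Nukrai and Yogev~\cite{HNY22}, who bound the length of succinct non-interactive arguments. They assume the randomized exponential-time hypothesis, a non-adaptive verifier and a strengthened form of soundness, and their attacker has no limit on its number of rounds.

In this paper we determine the optimal length of a proof of sequential work. We show that $\Omega(\lambda^2)$ bits are necessary whenever the verifier makes at most $N/\lambda^2$ queries and the honest prover at most $2^{\lambda/8}$. Nothing is assumed about the structure of the protocol. We also show that $O(\lambda^2)$ bits suffice, without interaction, when $\lambda^9\leq N\leq\lambda^C$ for a constant $C$. The construction is of asymptotic interest only: its verifier makes $O(\lambda^7)$ queries, many more than that of~\cite{CP18}.

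Why should the answer be quadratic? A cheater can skip a constant fraction of the computation by inventing hash values. One spot check catches this with constant probability, so about $\lambda$ checks are needed. Each check must concern a value that is hard to guess, and so should cost about $\lambda$ bits. The difficulty is that an arbitrary verifier need not make spot checks. It may expand a short proof into many queries, spread over the entire computation. We show that a few rounds of parallel queries let the prover anticipate most of these. What cannot be anticipated lies in a few time intervals, and the cheater computes honestly only there. The attack uses the learning of heavy queries~\cite{IR89,BM09}, parallel learning with a random stopping time as in~\cite{MMV11}, and invented oracle answers as in~\cite{DGMV20,MSW20}. The new step is to bound the number of these intervals in terms of the proof length.

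For the construction, note that the factor $\log N$ enters the proofs of~\cite{CP18} in two ways. A checked value depends on up to $\log N$ earlier values, and it must be authenticated by a path of length $\log N$. We remove the first cost by making each value depend on a single random linear combination of all earlier ones. We remove the second by checking all these combinations together, with $O(\lambda/\log\lambda)$ openings of a code of very low rate.

\section{Preliminaries}

Logarithms have base $2$, and $[L]=\{1,\ldots,L\}$. All parties have access to a uniformly random function $H:\{0,1\}^*\to\{0,1\}^w$. An algorithm queries $H$ in \emph{rounds}, where the queries of a round are chosen before any of them is answered. As usual in this model, only queries and rounds are counted.

\begin{definition}[Protocol]
An \emph{$(N,W,v,s)$-protocol}, with $N\leq W$ and $v,s\geq1$, consists of a randomized verifier $V$ and a randomized prover $P$ that alternately send messages. The first message is sent by $V$ and is called the \emph{statement}; $P$ starts when it arrives. The messages of $P$ have fixed positive lengths with sum $s$. Whatever they receive, $P$ makes at most $W$ queries in at most $N$ rounds, and $V$ makes at most $v$ queries. At the end $V$ accepts $P$ with probability at least $1/2$. The protocol is \emph{non-interactive} if $P$ sends only one message.
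\end{definition}

The verifier may keep its coins secret, and it may query $H$ at any time, also when preparing the statement.

\begin{definition}[Security]
The \emph{depth} of a cheating prover is the number of rounds it uses after receiving the statement. For $0<\alpha<1$, a protocol is \emph{$(\alpha,\lambda)$-secure} if, for all $T\geq1$, every prover of depth at most $\alpha N$ that makes at most $T$ queries in total is accepted with probability at most $T/2^\lambda$.
\end{definition}

We need two standard facts. A \emph{record} of a run of one or more algorithms lists their coins, their queries and the answers.

\begin{property}\label{prop:lazy}
A possible record with $q$ distinct queries has probability $2^{-wq}$ times the probability of its coins. Conditioned on this record, $H$ is uniformly random on all other points.
\end{property}

\begin{proof}
The record occurs exactly when the coins and these $q$ values of $H$ are as listed.
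\end{proof}

To \emph{commit} to a table whose number of entries is a power of two, one sends the root of its Merkle tree. A leaf of this tree is the hash of an entry, and an inner node is the hash of its two children, each tagged with its position. To \emph{open} an entry, one sends it together with the siblings of the nodes on its path to the root.

\begin{property}[see \cite{MMV13,BCS16}]\label{prop:merkle}
Suppose that a prover sends at most $T$ roots, and that prover and verifier make at most $T$ queries in total. From the queries and answers preceding each root one can extract a table such that, except with probability $O(T^22^{-w})$, all accepted openings agree with the extracted tables.
\end{property}

\begin{proof}
Follow the known preimages down from the root, and set all entries not reached to zero. Consider the path of an accepted opening that disagrees with this table. It contains either a collision of $H$, or a query first made after the root was sent whose answer is the root or a child in an earlier query. Each new answer has only $O(T)$ such values to hit.
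\end{proof}

\section{Localized Executions}\label{sec:local}

Fix an $(N,W,v,s)$-protocol and an integer $L\geq1$. We divide the rounds of $P$ into $L$ consecutive \emph{blocks} of at most $\lceil N/L\rceil$ rounds each. Let $Y$ denote the set of all points that $V$ queries during an execution. A cheater can safely invent the answers of any block whose queries avoid $Y$. However, $Y$ may well meet every block. We therefore allow the prover to ask some of these queries ahead of time.

\begin{definition}[Simulator]
A \emph{simulator} is a prover that runs $P$ unchanged, but may insert \emph{extra rounds} of its own queries before any round of $P$. It may also abort, which counts as rejection. We write $K$ for the set of points it has queried so far. A query of $P$ is \emph{fresh} if it is not in $K$ when its round begins. A block is \emph{hit} if one of its fresh queries belongs to $Y$.
\end{definition}

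The following lemma says that a few extra rounds confine the hits to $k$ blocks, at a cost of roughly $2^{s/k}$ queries. The choice of extra queries depends on a guess $J$ of these blocks. We prove the lemma in Section~\ref{sec:learn}.

\begin{lemma}\label{lem:local}
Let $1\leq k\leq L$, and put
\[
D=64v(L+s),\qquad 1/\varepsilon=LsW\cdot2^{(s+3)/(k+1)}.
\]
There are simulators $\Sim_J$, for $J\subseteq[L]$, each making at most $D$ extra rounds of at most $v/\varepsilon$ queries, such that
\[
\sum_{|J|\leq k}\Pr[\,V\text{ accepts }\Sim_J\text{ and no block outside }J\text{ is hit}\,]\geq\frac18 .
\]
\end{lemma}

\section{A Quadratic Lower Bound}

We now turn these simulators into a cheating prover.

\begin{theorem}\label{thm:attack}
Consider an $(N,W,v,s)$-protocol and $0<\alpha<1$ with $600vs\leq\alpha^2N$. For every $k\in[s]$ there is a prover of depth at most $\alpha N$ that makes at most $W^42^{s/k}$ queries and is accepted with probability at least $\frac18(\alpha/9)^k$.
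\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:local} with $L=\lceil2k/\alpha\rceil\leq3k/\alpha$. The cheater picks a uniformly random set $J\subseteq[L]$ of size at most $k$ and runs $\Sim_J$. It passes to $H$ the extra queries and the fresh queries of the blocks in $J$. It answers the fresh queries of all other blocks with random strings of its own, and it answers repeated queries from memory.

Consider a record of $V$ and $\Sim_J$, both using the true oracle, in which $V$ accepts and no block outside $J$ is hit. Let $Z$ be the set of fresh queries of the blocks outside $J$, so that $Z\cap Y=\emptyset$. The cheater reproduces this record if the coins are as listed, its own strings agree with the record on $Z$, and $H$ agrees with the record on the other listed points. By Property~\ref{prop:lazy}, this event has the same probability as the record. There are at most $(eL/k)^k\leq(9/\alpha)^k$ choices for $J$, so Lemma~\ref{lem:local} gives the claimed probability of acceptance.

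Since $L\leq3s/\alpha$, we have $k+D\leq257vs/\alpha\leq\alpha N/2$. The depth is thus at most
\[
k\lceil N/L\rceil+D\leq\alpha N/2+k+D\leq\alpha N .
\]
Finally, $D\leq W/2$, $vL\leq W/200$ and $s\leq W/600$. Hence the number of queries is at most $W+Dv/\varepsilon\leq W^42^{s/k}$.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $a=\log(9/\alpha)$ and $\lambda\geq4\log W+a+3$. Every $(\alpha,\lambda)$-secure $(N,W,v,s)$-protocol satisfies
\[
s\geq\min\left\{\frac{\alpha^2N}{600v},\ \frac{(\lambda-4\log W-a-3)^2}{4a}\right\}.
\]
In particular, $s=\Omega(\lambda^2)$ if $\alpha$ is constant, $W\leq2^{\lambda/8}$ and $v=O(N/\lambda^2)$.
\end{corollary}

\begin{proof}
If $s$ is smaller than the first term, apply Theorem~\ref{thm:attack} with $k=\lceil\sqrt{s/a}\,\rceil$. Security gives
\[
\lambda\leq4\log W+s/k+3+ka\leq4\log W+a+3+2\sqrt{as}. \qedhere
\]
\end{proof}

Some restriction on $v$ is necessary, as a verifier that can afford $N$ queries may simply recompute a hash chain.

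\section{The Learning Procedure}\label{sec:learn}

A \emph{segment} is a maximal nonempty sequence of consecutive rounds of $P$ that lie in one block and are not separated by a message. Since $P$ sends at most $s$ messages, there are at most $s$ segments in each block and at most $L+s$ in total. Before each segment, the simulator $\Sim_J$ repeatedly queries the points that the verifier is likely to ask for, until a coin tells it to stop. This is shown in Algorithm~\ref{alg}. The analysis has three parts:
\begin{itemize}
\item we define the likely points by means of a verifier that reads a random proof;
\item we show that many hits are very improbable for this verifier, and hence improbable for the real one;
\item we show that the coin rarely stops the learning at a harmful moment.
\end{itemize}

\begin{algorithm}[ht]
\begin{algorithmic}
\For{each segment of $P$, in order}
  \Repeat
    \State $X\gets$ the heavy set of the current view (Section~\ref{sec:heavy})
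    \State toss a coin that shows \emph{stop} with probability $1/(8v)$
    \If{the coin does not show \emph{stop}}
      \State query all of $X$ in one extra round
    \EndIf
  \Until{the coin shows \emph{stop}}
  \State run the segment
\EndFor
\end{algorithmic}
\caption{The simulator $\Sim_J$. Messages are sent and received as $P$ prescribes.}
\label{alg}
\end{algorithm}

For now we put no limit on the number of extra rounds. The limit $D$ is imposed at the very end.

\subsection{Heavy Points}\label{sec:heavy}

The \emph{view} of the simulator consists of the coins of $P$, the stopping coins tossed so far, the messages received so far, and its queries so far with their answers. We consider two experiments, in each of which $V$ and $\Sim_J$ share the oracle.

In the \emph{real experiment} $\mathcal R_J$ they interact normally. In the \emph{blind experiment} $\mathcal B_J$, the messages received by $V$ are instead cut from a uniformly random string $\sigma\in\{0,1\}^s$. The simulator still receives each message of $V$ when $P$ expects it, but its own messages are discarded. Thus, in $\mathcal B_J$, the entire run of $V$ is determined by $\sigma$, the coins of $V$ and the oracle.

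A stop is \emph{bad} if the set $X$ computed just before it meets $Y$. A segment is \emph{cleanly hit} if the stop preceding it is not bad and one of its fresh queries lies in $Y$. Let $E_j$ be the event that some segment of block $j$ is cleanly hit, and let
\[
A_j=\bigcap_{i\in J,\ i<j}E_i .
\]

\begin{definition}[Heavy set]
Let $\tau$ be a view at which the simulator is learning before a segment of block $j$. Its \emph{heavy set} is
\[
X=\Bigl\{q\notin K:\ \Pr_{\mathcal B_J}[\,q\in Y\mid\tau,A_j\,]\geq\varepsilon\Bigr\}.
\]
If the condition has probability zero, then $X=\emptyset$.
\end{definition}

The simulator uses this definition in both experiments. It is not circular: the joint distribution of $\tau$ and $Y$ involves only heavy sets of earlier views, and $A_j$ is determined by $\tau$ and $Y$. By the same induction, the behaviour of $\Sim_J$ up to the end of block $j$ depends on $J$ only through $J\cap[j-1]$. Since $|Y|\leq v$, we always have $|X|\leq v/\varepsilon$.

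\subsection{Counting Clean Hits}

\begin{lemma}\label{lem:hits}
For every $J\subseteq[L]$ we have $\Pr_{\mathcal R_J}\bigl[\bigcap_{j\in J}E_j\bigr]\leq2^s(sW\varepsilon)^{|J|}$.
\end{lemma}

\begin{proof}
We first work in $\mathcal B_J$. Fix $j\in J$ and a view $\tau$ at which a segment of block $j$ begins, with $\Pr[\tau,A_j]>0$. Let $K$ be the set of points queried in $\tau$, and let $X$ be the last heavy set. The last coin is independent of everything else, so
\begin{equation}\label{eq:light}
\Pr[\,q\in Y\mid\tau,A_j\,]<\varepsilon\qquad\text{for all }q\notin K\cup X .
\end{equation}

Define a \emph{phantom run} of the segment by continuing $P$ from $\tau$, while answering all points outside $K$ with independent random strings. No message arrives during a segment. The set $Z$ of queries of the phantom run therefore has a distribution that depends only on $\tau$, and $|Z|\leq W$.

Now condition on $\tau$ and on the complete record of $V$, including $\sigma$. This determines $Y$ and $A_j$, and by Property~\ref{prop:lazy} it leaves $H$ uniform outside $K\cup Y$. Hence the true segment can be coupled with the phantom run so that both ask the same queries, up to and including the first round that has a fresh query in $Y$. If the segment is cleanly hit, it follows that $Z\setminus(K\cup X)$ meets $Y$. Given $\tau$, the set $Z$ is independent of the record of $V$. By~\eqref{eq:light}, the segment is thus cleanly hit with probability at most $W\varepsilon$, conditioned on $\tau$ and $A_j$.

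Summing over the at most $s$ segments of block $j$ gives $\Pr[E_j\mid A_j]\leq sW\varepsilon$. Multiplying over $j\in J$, we get
\[
\Pr_{\mathcal B_J}\Bigl[\bigcap_{j\in J}E_j\Bigr]\leq(sW\varepsilon)^{|J|}.
\]

Finally, fix the oracle and all coins other than $\sigma$. With probability $2^{-s}$, the string $\sigma$ equals the concatenation of the messages that $P$ sends in $\mathcal R_J$. In that case the two experiments coincide. So the probability in $\mathcal R_J$ is at most $2^s$ times that in $\mathcal B_J$.
\end{proof}

\subsection{Stopping the Learning}

Run all the experiments $\mathcal R_J$ with the same oracle, the same coins for $P$ and $V$, and the same sequence of stopping coins. Extra queries do not influence $P$, so the set $Y$ and the decision of $V$ are the same in all of them. Define a random set $J^*$ by going through $j=1,\ldots,L$ and putting $j$ into $J^*$ if block $j$ is hit in $\mathcal R_{J^*\cap[j-1]}$. Then the blocks hit in $\mathcal R_{J^*}$ are exactly those of $J^*$.

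\begin{lemma}\label{lem:stop}
In $\mathcal R_{J^*}$, a bad stop occurs with probability at most $1/8$, and more than $D$ extra rounds occur with probability at most $1/8$.
\end{lemma}

\begin{proof}
Fix everything except the stopping coins. Then $Y$ is fixed. Since $J^*$ can be built up as the execution proceeds, each heavy set $X$ is determined by the earlier tosses. Call a toss \emph{critical} if $X$ meets $Y$. A critical toss either gives a bad stop or moves a new point of $Y$ into $K$. The first bad stop, if there is one, is therefore among the first $v$ critical tosses. Its probability is at most $v/(8v)=1/8$.

The expected number of extra rounds is at most $8v$ per segment, and so at most $8v(L+s)=D/8$ in total. Markov's inequality gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Suppose that $|J^*|>k$ and that $\mathcal R_{J^*}$ has no bad stop. Let $J$ consist of the $k+1$ smallest elements of $J^*$. The experiments $\mathcal R_J$ and $\mathcal R_{J^*}$ agree up to the end of block $\max J$, so $E_j$ holds in $\mathcal R_J$ for all $j\in J$. By Lemma~\ref{lem:hits} and a union bound over $J$, this has probability at most
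\[
L^{k+1}\cdot2^s(sW\varepsilon)^{k+1}=\frac18 .
\]
Together with Lemma~\ref{lem:stop}, we obtain with probability at least $1/2-3/8$ that $V$ accepts, that $|J^*|\leq k$, and that $\mathcal R_{J^*}$ has at most $D$ extra rounds. Now let each $\Sim_J$ abort instead of starting extra round $D+1$, keeping the heavy sets as defined above. Splitting the event just described according to the value of $J^*$ proves the lemma.
\end{proof}

\section{Proofs of Quadratic Length}

We now show that the lower bound is attained.

\begin{theorem}\label{thm:upper}
Fix $0<\alpha<1$ and an integer $C\geq9$. For all sufficiently large $\lambda$ and all $N$ with $\lambda^9\leq N\leq\lambda^C$, there is a non-interactive $(\alpha,\lambda)$-secure $(N,N,v,s)$-protocol with $v=O(\lambda^7)$ and $s=O(\lambda^2)$. It uses an oracle with $w=O(\lambda)$, and its verifier always accepts the honest prover.
\end{theorem}

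Hidden constants depend on $\alpha$ and $C$. We first build an interactive protocol, for which we assume only $\lambda^8\leq N\leq\lambda^C$. Set
\[
\beta=\frac{1-\alpha}{7},\quad \ell=\lambda^6,\quad n=\Bigl\lfloor\frac{(1-\beta)N}{\ell}\Bigr\rfloor,\quad b=\Bigl\lceil\frac{5\log N}{\beta}\Bigr\rceil,\quad c=\Bigl\lceil\frac{5\lambda}{\beta b}\Bigr\rceil,\quad w=bc .
\]
Thus $n\geq\lambda^2/2$, $b=\Theta(\log\lambda)$ and $5\lambda/\beta\leq w=O(\lambda)$. Let $\F$ be the field with $2^b$ elements, and identify $\{0,1\}^w$ with $\F^c$. The statement is a uniformly random $\chi\in\{0,1\}^w$. Every query of the protocol begins with $\chi$ and a tag indicating its purpose, both of which we omit from the notation.

\subsection{Linked Chains}

For $0\leq j<n$, let $r_j\in\F$ consist of the first $b$ bits of $H(j)$. For $y\in\F^c$, the \emph{$j$th chain from $y$} is given by $y^{(0)}=y$ and $y^{(h)}=H(j,h,y^{(h-1)})$ for $h\in[\ell]$. We write $\Gamma_j(y)=y^{(\ell)}$. Define linear forms on $\F^n$ by
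\[
\xi_j(x)=x_j,\qquad \psi_j(x)=\sum_{0\leq i<j}r_j^{\,i}\,x_i ,
\]
where $0^0=1$. We also apply them to $x\in(\F^c)^n$, coordinate by coordinate. An index $j$ is \emph{correct} in such an $x$ if $\xi_j(x)=\Gamma_j(\psi_j(x))$. The honest prover computes $x_0,x_1,\ldots$ in turn so that all indices are correct.

The forms $\psi_j$ behave like a random linear tree code~\cite{Sch96}. The next lemma shows that they can replace a depth-robust graph.

\begin{lemma}\label{lem:seq}
Consider an algorithm that is given all $r_j$, makes at most $T=2^{\lambda+1}$ queries in fewer than $(1-5\beta)n\ell$ rounds, and outputs $x\in(\F^c)^n$. Suppose that its queries include the $j$th chain from $\psi_j(x)$ for every $j$. Then the probability that $x$ has at least $(1-\beta)n$ correct indices is at most $2^{-2\lambda}$.
\end{lemma}

\begin{proof}
We may assume that no query is repeated and no round is empty. Except with probability $T^22^{-w}$, no answer equals the last field of a chain query made in the same or an earlier round. The $\ell$ queries of each chain then occur in strictly increasing rounds.

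With each correct index $j$ we associate two \emph{events}. Its \emph{start} is the submission of the first query of its chain, and carries the form $\psi_j$. Its \emph{finish} is the answer to the last query of its chain, and carries the form $\xi_j$. The value of the form at $x$ is the last field of that query in the first case, and that answer in the second. Order the events by round. Within a round, put the starts before the finishes, and break ties by position in the round. An event is \emph{dependent} if its form lies in the span of the forms of the earlier events. A dependent start of $j$ is \emph{accidental} if this span misses $\xi_i$ for some $i<j$.

\emph{Few finishes are dependent.} Fix all $r_j$. A \emph{schedule} specifies the correct indices and, for each of their events, the round and the position in that round. There are at most $(T^4+1)^n\leq(2T)^{4n}$ schedules. A schedule determines the order of the events, and hence the dependent events and a linear relation for each. At a dependent finish, a new answer of $H$ must then equal a fixed linear combination of values that have already appeared. This has conditional probability $2^{-w}$. The probability of $\beta n$ or more dependent finishes is therefore at most
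\[
(2T)^{4n}2^{-w\beta n}\leq2^{(4\lambda+8-5\lambda)n}\leq2^{-n}.
\]

\emph{Few starts are accidental.} Fix one of the at most $(2n+1)^{2n}$ sequences of distinct events, and reveal $r_j$ at the start of $j$. The span $U$ of the earlier forms is known at that moment. Suppose that $\xi_i\notin U$ for some $i<j$, and take a linear map to $\F$ that vanishes on $U$ but not on $\xi_i$. Applying it to $\psi_j$ shows that $\psi_j\in U$ only if $r_j$ is a root of a nonzero polynomial of degree less than $n$. Since $|\F|^\beta\geq N^5$, the probability that some sequence has $\beta n$ or more accidental starts is at most
\[
(2n+1)^{2n}\,2^n\,(n/|\F|)^{\beta n}\leq(18n^3/N^5)^n\leq2^{-n}.
\]

The three exceptional probabilities sum to at most $2^{-2\lambda}$. Suppose that none of the exceptions occurs and that at least $(1-\beta)n$ indices are correct. The forms lie in a space of dimension $n$, so at least $2(1-\beta)n-n$ events are dependent. At least $(1-3\beta)n$ of these are starts. Hence at least $(1-5\beta)n$ indices have a start that is dependent but not accidental, and a finish that is not dependent.

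Let $i<j$ be two such indices. The form $\xi_i$ lies in the span of the forms preceding the start of $j$. As the finish of $i$ is not dependent, it must precede the start of $j$, and so it lies in an earlier round. These chains therefore occupy disjoint intervals of at least $\ell$ rounds each, which contradicts the bound on the number of rounds.
\end{proof}

\subsection{Checking Linear Equations}\label{sec:check}

The prover will commit to $x$ and later claim the values of $O(\lambda)$ forms at $x$. We check these claims by a recursive variant of Ligero~\cite{AHIV17}, in the style of~\cite{ACFY25,NA25}, with a step of the sumcheck protocol~\cite{LFKN92} at each level. As in~\cite{ACY23}, the aim is inverse polynomial error from few queries. We need a constant number of levels and field elements of only $O(\log\lambda)$ bits, so we give the full analysis.

Let $d=\lceil\sqrt\lambda\,\rceil$, and let $m$ be the least integer with $n\leq d^{m-2}$. Then $m\leq2C+2$, $d^m\leq nd^3$ and $c\leq d^2$. We store $x$ in a vector of $\F^{d^m}$ by putting $x_j$ at positions $jd^2,\ldots,jd^2+c-1$. Conversely, every vector of $\F^{d^m}$ defines an $x$ by ignoring the other positions. A vector of $\F^{dh}$ is also regarded as a $d\times h$ matrix, and $\langle\cdot,\cdot\rangle$ is the sum of the entrywise products.

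Put $\rho=1/(2\lambda^3)$. For $h\in\{1,d,\ldots,d^{m-1}\}$, fix $\Omega_h\subseteq\F$ whose size is the least power of two that is at least $h/\rho$. Note that $|\Omega_h|=O(\lambda^4n)$, so $|\Omega_h|\leq N$. For $\omega\in\Omega_h$ let $g_\omega=(1,\omega,\ldots,\omega^{h-1})\tp$. The \emph{codeword} of $u\in\F^h$ is the map $\omega\mapsto\langle u,g_\omega\rangle$. Distinct codewords agree on less than a $\rho$ fraction of $\Omega_h$.

A \emph{table} is a map $f:\Omega_h\to\F^d$, and the table of a $d\times h$ matrix $U$ is $\omega\mapsto Ug_\omega$. Call a subset of $\Omega_h$ \emph{large} if it has density at least $1/\lambda$. Let $\List(f)$ be the set of matrices whose table agrees with $f$ on a large set.

Part (a) of the next lemma is a weak Johnson bound. Part (b) is a known form of mutual correlated agreement, see~\cite{BGKS20,Zei24}.

\begin{lemma}\label{lem:fold}
Every table $f$ has the following properties.
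\begin{enumerate}
\item[(a)] $|\List(f)|<2\lambda$.
\item[(b)] With probability at least $1-\lambda^{-2}$ over a uniform $z\in\F^d$, every $u\in\F^h$ whose codeword agrees with $z\tp f$ on a large set equals $z\tp U$ for some $U\in\List(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the agreement sets of $2\lambda$ distinct members would have a union of density at least $2-2\lambda^2\rho>1$.

For (b), say that a map $\Omega_h\to\F$ is \emph{coded} on $S$ if it agrees with a codeword on $S$. Given two maps $f',f''$, let $Z$ be the set of $\zeta\in\F$ for which there is a large set $S_\zeta$ on which $f'+\zeta f''$ is coded but $f''$ is not. We claim that $|Z|\leq(|\Omega_h|+1)/\rho$.

Assume $|Z|>1/\rho$, and draw $\zeta_1,\zeta_2,\zeta_3$ independently and uniformly from $Z$. By convexity, $S_{\zeta_1}\cap S_{\zeta_2}\cap S_{\zeta_3}$ has expected density at least $\lambda^{-3}=2\rho$. Its density thus exceeds $\rho$ with probability at least $\rho$. As $\Pr[\zeta_1=\zeta_2]=1/|Z|$, we can fix $\zeta_1\neq\zeta_2$ such that this happens for at least $\rho|Z|-1$ values of $\zeta_3$.

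On $S_{\zeta_1}\cap S_{\zeta_2}$, the maps $f'$ and $f''$ agree with codewords $p'$ and $p''$. For each of the above values of $\zeta_3$, the codeword that agrees with $f'+\zeta_3f''$ on $S_{\zeta_3}$ must then be $p'+\zeta_3p''$. Since $f''$ is not coded on $S_{\zeta_3}$, there is a point at which $f''\neq p''$ and $f'+\zeta_3f''=p'+\zeta_3p''$. This point determines $\zeta_3$. Hence $\rho|Z|-1\leq|\Omega_h|$, as claimed.

Let $f^1,\ldots,f^d$ be the coordinates of $f$. Apply the claim, for each $i\in[d]$, to $f'=\sum_{k<i}z_kf^k$ and $f''=f^i$. Except with probability $d(N+1)/(\rho|\F|)\leq\lambda^{-2}$, no $z_i$ lies in the corresponding set $Z$. Suppose now that $z\tp f$ agrees with the codeword of $u$ on a large set $S$. Going from $i=d$ down to $i=1$, we find that every $f^i$ is coded on $S$. So $f$ agrees on $S$ with the table of some $U\in\List(f)$. The codewords of $u$ and $z\tp U$ agree on $S$, and therefore $u=z\tp U$.
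\end{proof}

We describe the test as a game in which the prover sends whole tables. Its input is a table $f_1$, which for the honest prover is the table of a vector $U\in\F^{d^m}$, and a system of linear equations on $U$. The verifier first sends uniformly random coefficients, which combine the system into a single \emph{claim} $\langle\Phi,U\rangle=\gamma$. For $i=1,\ldots,m$, with $h=d^{m-i}$, the parties then proceed as follows.
\begin{enumerate}
\item The prover sends the $d\times d$ matrix $M=U\Phi\tp$. The verifier checks that its trace is $\gamma$.
\item The verifier sends uniform $z,z'\in\F^d$.
\item The prover computes $u=z\tp U\in\F^h$. It sends the table $f_{i+1}$ of $u$ if $i<m$, and the scalar $u$ itself if $i=m$.
\item The verifier sends uniform $\omega_1,\omega_2\in\Omega_h$ and $\eta_1,\eta_2\in\F$, and reads $f_i(\omega_1)$ and $f_i(\omega_2)$. For the honest prover we have
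\begin{equation}\label{eq:three}
\langle z'^{\mathsf T}\Phi,u\rangle=z\tp Mz',\quad
\langle g_{\omega_1},u\rangle=z\tp f_i(\omega_1),\quad
\langle g_{\omega_2},u\rangle=z\tp f_i(\omega_2).
\end{equation}
The next claim is the combination of these equations with coefficients $1,\eta_1,\eta_2$, and $u$ takes the role of $U$.
\end{enumerate}
The verifier checks the last claim directly on the scalar $u$. The complete \emph{test} runs $t=\lceil4\lambda/\log\lambda\rceil$ copies of this game in parallel, with the same input and independent coins, and accepts if all copies do.

\begin{lemma}\label{lem:test}
If no member of $\List(f_1)$ satisfies all the input equations, then every prover passes the test with probability at most $2^{-2\lambda}$.
\end{lemma}

\begin{proof}
Consider one copy. Call the claim at level $i$ \emph{false} if no member of $\List(f_i)$ satisfies it, where $\List(f_{m+1})$ stands for $\{u\}$. By Lemma~\ref{lem:fold}(a), the first claim is false except with probability $2\lambda/|\F|\leq1/\lambda$.

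Suppose that the claim at level $i$ is false and that the trace check succeeds. Then $M\neq U\Phi\tp$ for every $U\in\List(f_i)$. Except with probability $4\lambda/|\F|$, we get $z\tp Mz'\neq z\tp U\Phi\tp z'$ for all these $U$. Except with a further probability $\lambda^{-2}$, the conclusion of Lemma~\ref{lem:fold}(b) holds for $f_i$. Assume both, and take any $u\in\List(f_{i+1})$.

If the codeword of $u$ agrees with $z\tp f_i$ on a large set, then $u=z\tp U$ with $U\in\List(f_i)$, so $u$ violates the first equation of~\eqref{eq:three}. Otherwise $u$ satisfies both other equations with probability at most $\lambda^{-2}$. When one of the three equations is violated, their combination holds with probability at most $1/|\F|$. The next claim is therefore false except with probability
\[
4\lambda/|\F|+\lambda^{-2}+2\lambda\,(\lambda^{-2}+1/|\F|)\leq3/\lambda .
\]
So one copy accepts with probability at most $(3m+1)/\lambda\leq\lambda^{-1/2}$.

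All coins of the verifier are public. The best acceptance probability is thus computed backwards, by maximizing over the prover's moves and averaging over the coins. Both operations commute with taking the product over the copies. This gives the bound $\lambda^{-t/2}\leq2^{-2\lambda}$.
\end{proof}

\subsection{Assembling the Protocol}

After the statement $\chi$, the interactive protocol has four steps.
\begin{enumerate}
\item The prover computes $x$ and commits to its table $f_1$.
\item The verifier sends $\kappa=\lceil4\lambda/\beta\rceil$ independent indices, each obtained by reducing $\lceil\log n\rceil$ random bits modulo $n$.
\item For each of these indices $j$, the prover sends $y_j=\psi_j(x)$.
\item The verifier computes the values $\Gamma_j(y_j)$. The parties run the test on the $2\kappa c$ equations over $\F$ given by $\psi_j(x)=y_j$ and $\xi_j(x)=\Gamma_j(y_j)$. The prover commits to its tables instead of sending them, and opens the entries that the verifier reads.
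\end{enumerate}

\begin{lemma}\label{lem:interactive}
In this protocol the honest prover is always accepted, makes at most $(1-\beta+o(1))N$ queries, and sends $O(\lambda^2)$ bits. The verifier makes $O(\lambda^7)$ queries. A prover of depth at most $\alpha N$ with at most $2^\lambda$ queries is accepted with probability at most $2^{-\lambda}$.
\end{lemma}

\begin{proof}
Completeness is clear. The prover makes $n\ell\leq(1-\beta)N$ queries for the chains, and $O(tm\lambda^4n)=o(N)$ for the $r_j$ and the Merkle trees. The queries of the verifier are dominated by its $\kappa$ chains. The values $y_j$ take $\kappa w=O(\lambda^2)$ bits. Each level of each copy needs a matrix, a root and two openings. This makes $O(d^2b+w\log N)=O(\lambda\log\lambda)$ bits per level and copy, and $O(\lambda^2)$ bits in total.

Now take a cheating prover. Except with probability $2^{\lambda-w}$, it makes no query beginning with $\chi$ before it receives $\chi$. By Property~\ref{prop:merkle}, except with probability $O(2^{2\lambda-w})$, all accepted openings agree with the extracted tables. Each of these tables is fixed when its root is sent.

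Consider the algorithm that runs the cheater until it sends the first root, computes $\List(f_1)$, and evaluates all chains for all members of the list in parallel. It then outputs a member with the most correct indices. It makes at most $2^\lambda+2\lambda N\leq2^{\lambda+1}$ queries, and its number of rounds is at most
\[
\alpha N+\ell<(\alpha+\beta)N-\ell\leq(1-5\beta)n\ell .
\]
By Lemma~\ref{lem:seq}, except with probability $2^{-2\lambda}$, every member of $\List(f_1)$ has more than $\beta n$ incorrect indices.

In step 2 each index is drawn with probability at least $1/(2n)$. So, except with probability $2\lambda(1-\beta/2)^\kappa\leq2\lambda e^{-2\lambda}$, an incorrect index of every member is drawn. No member can then satisfy all the equations of step 4, whatever the $y_j$ are. By Lemma~\ref{lem:test}, the verifier accepts with probability at most $2^{-2\lambda}$. The sum of all these probabilities is at most $2^{-\lambda}$.
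\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
After the statement, the verifier sends $2m+2\leq R:=4C+6$ messages, all of them uniformly random strings. Take the interactive protocol with $\Lambda=(R+2)\lambda$ in place of $\lambda$. This is allowed, since $\Lambda^8\leq N\leq\Lambda^C$ for large $\lambda$. Pad each of these messages with random bits to length at least $w$. Following Fiat and Shamir~\cite{FS86}, replace each of them by the value of a separate part of the oracle on the transcript so far. The messages have $O(\Lambda^3)$ bits, so this adds $O(\Lambda^2)$ queries. The bounds on $W$, $v$ and $s$ follow from Lemma~\ref{lem:interactive}.

Suppose that a prover of depth at most $\alpha N$, with at most $2^\lambda$ queries, is accepted with probability $\delta$. We may give it a whole verifier message for one transcript query, and let it end by making the at most $R$ transcript queries belonging to its proof. Each of these contains the answer to the previous one. So, except with probability $O(2^{2\lambda-w})$, they are first made in their natural order, and after $\chi$ is received.

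An interactive prover can guess which of the at most $2^\lambda+R$ transcript queries these are. It answers the guessed queries by talking to the verifier, and all other transcript queries by itself. It aborts if a guessed query does not extend the conversation so far. Its depth is at most $\alpha N$, and when the guess is right it is accepted whenever the original proof is. Lemma~\ref{lem:interactive} gives
\[
\delta\leq(2^\lambda+R)^R\,2^{-\Lambda}+O(2^{2\lambda-w})\leq2^{-\lambda}.
\]
This proves security for $T\leq2^\lambda$, and for larger $T$ there is nothing to prove.
\end{proof}

The construction does not exploit the fact that only queries are counted. Index the coordinates of $\F^{d^m}$ by $m$ digits in base $d$. Each $g_\omega$ is then a product tensor. Each equation of step 4 is a sum of at most $m$ product tensors, since $r_j^{\,i}$ factors over the digits of $i$, and the condition $i<j$ splits by the leading digit in which $i$ and $j$ differ. Keeping $\Phi$ as such a sum, the verifier needs only $O(\lambda^4)$ field operations. The prover needs $o(N)$ field operations, using fast multipoint evaluation for the tables and, within a divide and conquer over $j$, for the values $\psi_j(x)$.

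Corollary~\ref{cor:lower} and Theorem~\ref{thm:upper} together give the following.

\begin{corollary}
Fix $\alpha$ and $C$, and let $\lambda^9\leq N\leq\lambda^C$. Among the $(\alpha,\lambda)$-secure protocols with $W\leq2^{\lambda/8}$ and $v=O(\lambda^7)$, where the constant in the bound on $v$ is large enough, the optimal length is $s=\Theta(\lambda^2)$, with or without interaction.
\end{corollary}

\section{Conclusion}

For superpolynomial delays our lower bound still applies, and it is within a factor $O(\log N)$ of~\cite{CP18}. We leave open whether the optimal length grows with $N$ in that range. A second question concerns the notion of security. Our cheater violates the bound $T/2^\lambda$, but its probability of success is small. We do not know whether a cheater with the same depth and $2^{O(\sqrt s)}\,W^{O(1)}$ queries can succeed with constant probability. Finally, it would be interesting to know whether length $O(\lambda^2)$ can be achieved with a verifier as fast as that of Cohen and Pietrzak.

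\end{document}
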